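\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}

\title{Completeness of Maxwell Transmission Eigenfunctions for Complex
Indices: the Critical Angle $2\pi/3$ and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

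\begin{document}
\maketitle

\begin{abstract}
We study the transmission eigenvalue problem for Maxwell's equations in a
non-magnetic medium whose smooth complex index $n$ has positive real part and
differs from $1$ on the boundary. The generalized eigenfunctions are shown to
be complete whenever $\arg n$ varies by less than $2\pi/3$. For a generic index
they are complete with no restriction on this variation. Both results hold in
bounded domains and in biperiodic layers. The constant $2\pi/3$ is optimal for
this class of regions: for every larger angle we construct a smooth isotropic
layer for which completeness fails.
\end{abstract}

\section{Introduction}

Let a non-magnetic medium of refractive index $n$ fill a region $D$ with
boundary $\Gamma$ and unit normal $\nu$, and let $\lambda$ be the square of the
wave number. If an incident electric field $E_0$ produces no scattered wave,
then $E_0$ and the total field $E$ satisfy
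\begin{equation}\label{ite}
\begin{gathered}
\curl^2E=\lambda nE,\qquad \curl^2E_0=\lambda E_0\quad\text{in }D,\\
\nu\times(E-E_0)=\nu\times\curl(E-E_0)=0\quad\text{on }\Gamma .
\end{gathered}
\end{equation}
We call $\lambda\neq0$ a transmission eigenvalue if \eqref{ite} has a nonzero
solution. The problem is not self-adjoint even for real $n$, so neither the
existence of eigenvalues nor completeness is automatic.

For the Helmholtz equation, with a contrast condition only near $\Gamma$,
Sylvester \cite{Sy} proved discreteness and Robbiano \cite{Ro} proved
completeness. For \eqref{ite}, discreteness is treated in \cite{CHM,Ch} and real
eigenvalues in \cite{CGH}. The closest work is that of Haddar and Meng
\cite{HM}. For smooth complex $n$ with $\re n>0$ they obtained an infinite
discrete spectrum and completeness under two further hypotheses: $n$ is a
constant other than $1$ near $\Gamma$, and $\arg n$ varies by less than $\pi/4$.
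Later papers concern real coefficients. Cakoni and Nguyen \cite{CN} proved
discreteness, and Fornerod and Nguyen \cite{FN} completeness, when the
permeability also jumps across $\Gamma$, which excludes \eqref{ite}. Vodev
\cite{Vo} found a parabolic eigenvalue-free region for positive $n$.

We remove the first hypothesis of \cite{HM} and examine how much of the second
is needed. The paper is arranged as follows.

Section \ref{S2} relates \eqref{ite} to an operator $\cA$, by a variant of the
formulation in \cite{HM,Ro,Sy}.

Section \ref{S3} estimates its resolvent. A Lorenz gauge makes the problem
elliptic with parameter for variable $n$, after which Agmon's method \cite{Ag}
reaches the angle $2\pi/3$. We then obtain a bound inside the non-elliptic
sector by perturbing $n$. The use of random multiplicative perturbations
together with a bilinear symmetry comes from work on Weyl laws by Sjöstrand
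\cite{Sj} and by Bordeaux Montrieux and Sjöstrand \cite{BS}. For Maxwell's
equations one must also exclude fields with $E\cdot E=0$, on which a scalar
perturbation has no first order effect.

Section \ref{S4} constructs a medium whose resolvent is almost as large as its
eigenvalues permit. We use one-sided Fourier series, which do not move the
eigenvalues. This device appears in Gasymov \cite{Ga} and in the examples of
Seeley \cite{Se}; see also \cite{AM}. That a complete compact operator may have
an incomplete adjoint goes back to Hamburger \cite{Ha}.

Section \ref{S5} proves the two theorems below. Standard tools are stated in the
Appendix.

\begin{assum}\label{A1}
$D$ is a bounded $C^\infty$ domain in $\R^3$, or a biperiodic layer
\[
D_L=\big(\R^2/\tfrac{2\pi}{L}\Z^2\big)\times(-1,1).
\]
The index belongs to
$\cN=\{n\in C^\infty(\overline D):\ \re n>0\text{ on }\overline D,\
n\ne1\text{ everywhere on }\Gamma\}$.
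\end{assum}

Transmission eigenvalues of periodic layers arise for diffraction gratings; see
\cite{HNST}. The set $\cN$ is open in $C^\infty(\overline D)$ and is therefore a
Baire space. Put
\[
\theta(n)=\max\arg n-\min\arg n\in[0,\pi).
\]
Generalized eigenfunctions are the root vectors of $\cA$. The space $\cX$,
defined in Section \ref{S2}, is the space of \cite[Theorem 1]{HM} up to an
isomorphism.

\begin{theorem}\label{T1}
Under Assumption \ref{A1} the transmission eigenvalues have no finite
accumulation point. There are infinitely many of them, and the generalized
eigenfunctions span a dense subspace of $\cX$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\theta(n)<2\pi/3$;
\item[(ii)] $n$ lies in a certain dense $G_\delta$ subset of $\cN$, with no
condition on $\theta(n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
For every $\theta>2\pi/3$ there are a layer $D_L$ and an index $n\in\cN$ with
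$\theta(n)<\theta$ such that the closed span of the generalized eigenfunctions
has infinite codimension in $\cX$.
\end{theorem}

We do not settle the case $\theta(n)=2\pi/3$, and we have no counterexample in a
bounded domain of $\R^3$.

\section{Formulation of the transmission eigenvalue problem}\label{S2}

\subsection{Function spaces}

Dot products are bilinear, and $\sigma=1/n$. Let $L(\curl^2)$ be the space of
fields $v\in L^2(D)^3$ with $\curl^2v\in L^2$, with the graph norm. Let
$H_0(\curl^2)$ consist of those $u\in L(\curl^2)$ with $\curl u\in L^2$ and
$\nu\times u=\nu\times\curl u=0$. As in \cite{HM}, solutions of \eqref{ite}
satisfy $E,E_0\in L(\curl^2)$ and $E-E_0\in H_0(\curl^2)$.

Let $V=\{v\in L^2:\dv v=0\}$. The orthogonal projection $\bP$ onto $V$ has
kernel $\nabla H^1_0$. It is bounded on each $H^j$, $j\ge0$, and preserves the
curl and the tangential trace. Set
\[
U=H^2\cap V\cap H_0(\curl^2),\qquad \cH=U\times V,\qquad
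\cX=U\times\big(V\cap L(\curl^2)\big),
\]
where $U$ has the $H^2$ norm. For $X=(u,v)$ and $\mathbf j\in H^2_0$ define
\[
\cK X=\curl^2u+v,\qquad \cJ\mathbf j=(\bP\mathbf j,0),\qquad
\cA X=\big(\bP(\sigma\cK X)-v,\ \curl^2v\big).
\]
The domain of $\cA$ is $\cD=\{X\in\cH\cap(H^4\times H^2):\cA X\in\cH\}$, with
the norm of $H^4\times H^2$. Adding $w\in C_c^\infty(D)$ to $\sigma$ leaves
$\cD$ unchanged and adds $\cJ w\cK$ to $\cA$.

\begin{lemma}\label{L1}
We have $\bP H_0(\curl^2)=\bP H^2_0=U$, and
\begin{equation}\label{green}
\int_D\curl^2u\cdot v=\int_Du\cdot\curl^2v
\qquad\big(u\in H_0(\curl^2),\ v\in L(\curl^2)\big).
\end{equation}
The space $\cD$ is dense in $\cH$ and in $\cX$.
\end{lemma}

\begin{proof}
If $u\in H_0(\curl^2)$, div-curl regularity \cite{ABDG} gives $\curl u\in H^1$
and then $\bP u\in H^2$. For $u\in U$ choose $p\in H^3\cap H^1_0$ such that
$\nu\cdot(u-\nabla p)$ and its normal derivative vanish on $\Gamma$. The
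boundary conditions on $u$ then give $u-\nabla p\in H^2_0$. This proves the
first assertion. Identity \eqref{green} follows, since it holds for
$u\in H^2_0$ and for $u\in\nabla H^1_0$.

Suppose that $\varphi,\psi\in L^2$ and that
$\int\varphi\cdot v+\psi\cdot\curl^2v=0$ for all $v\in C^\infty(\overline D)$.
The extensions by zero satisfy $\curl^2\psi=-\varphi$, so
$\psi\in H_0(\curl^2)$. By \eqref{green} the functional vanishes on
$L(\curl^2)$. Thus smooth fields are dense in $L(\curl^2)$. Applying $\bP$, we
see that smooth pairs are dense in $\cX$ and in $\cH$.

A smooth $X\in\cH$ lies in $\cD$ if $W=\sigma\cK X-v$ and $\curl W$ have zero
tangential traces. Let $d$ be the distance to $\Gamma$, let $\chi$ be a cutoff
equal to $1$ near $0$, and let $\alpha,\beta$ be smooth tangential fields. Add
to $u$ the field $\bP(\chi(d/\delta)(d^2\alpha+d^3\beta))\in U$, whose norm is
$O(\delta^{1/2})$. The tangential part of $W$ changes by $-2\sigma\alpha$. That
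of $\curl W$ changes by $-6\sigma\nabla d\times\beta$ plus terms depending only
on $\alpha$. Hence $\alpha,\beta$ can be chosen, independently of $\delta$, so
that the new pair is in $\cD$.
\end{proof}

\subsection{Transmission eigenvalues and the spectrum of $\cA$}

The symmetric bilinear form
\[
[X,X']=\int_D\curl u\cdot\curl u'+u\cdot v'+v\cdot u'
\]
is bounded on $\cH$. It is nondegenerate because $U$ is dense in $V$. By
\eqref{green}, for $X\in\cH$ and $X'\in\cD$,
\begin{equation}\label{sym}
[X,\cA X']=\int_D\sigma\,\cK X\cdot\cK X'-v\cdot v',\qquad
[X,\cJ\mathbf j]=\int_D\cK X\cdot\mathbf j .
\end{equation}
In particular $\cA$ is symmetric for this form. For $X\in\cD$ the field
$E=\sigma\cK X$ satisfies $\dv(nE)=0$ and $\curl^2E=\cK\cA X$. Therefore
\begin{equation}\label{Eeq}
-\Delta E-\nabla(E\cdot\nabla\log n)-\lambda nE=\cK(\cA-\lambda)X .
\end{equation}

If $\cA X=\lambda X$ with $\lambda\ne0$ and $X\neq0$, then $(E,v)$ is a nonzero
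solution of \eqref{ite}. Conversely, a nonzero solution of \eqref{ite} gives
$X=(\lambda^{-1}\bP(E-E_0),E_0)\in\cH$ with $\cK X=nE$, so $X\neq0$. By
\eqref{green} and \eqref{sym}, $[X,(\cA-\lambda)X']=0$ for all $X'\in\cD$, so
$\cA-\lambda$ is not onto. We show next that $\cA$ has compact resolvent. The
transmission eigenvalues are thus exactly its nonzero eigenvalues.

The map $(u,v)\mapsto(\bP u,v)$ replaces the normalization $\dv(nu)=0$ of
\cite{HM} by $\dv u=0$. It carries their operator $\mathbf S_z$ to
$(\cA-z)^{-1}$ and their solution space onto $\cX$.

\section{The inverse of $\cA-\lambda$}\label{S3}

We write $R(\lambda)=(\cA-\lambda)^{-1}$. Norms of resolvents are always taken
from $\cH$ to $H^4\times H^2$.

\subsection{Elliptic directions}

Let $\Sigma(n)$ be the closed convex cone generated by $1$ and
$\sigma(\overline D)$. Apart from its vertex it lies in $\re\lambda>0$.

\begin{proposition}\label{P1}
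(a) On each ray outside $\Sigma(n)$, $R(\lambda)$ exists for large $|\lambda|$
and $\|R(\lambda)\|\le C|\lambda|$. For each such $\lambda$ it exists for all
indices that are $C^4$-close to $n$, and it depends continuously on them.

(b) Let $D=D_L$ and let $n$ depend only on the vertical variable. On the
horizontal Fourier mode $\xi$, the resolvent exists and is uniformly bounded if
$|\xi|$ is large and $|\lambda|\max(1,\|n\|_\infty)\le0.9|\xi|^2$.
\end{proposition}

\begin{proof}
The equation $(\cA-\lambda)(u,v)=(f,g)$ means that, for some $p\in H^1_0$,
\begin{equation}\label{res}
\curl^2u-\lambda nu-(n-1)v-n\nabla p=nf,\qquad \curl^2v-\lambda v=g .
\end{equation}
For $(A,v,\phi)\in H^4\times H^2\times H^4$ put $\rho=\sigma\dv(nA)-\phi$, and
consider
\begin{equation}\label{ext}
\begin{aligned}
\curl^2A-\nabla\rho-\lambda nA-(n-1)v-n\nabla\phi&=nf,\\
-\Delta v-\lambda v&=g,\\
-\dv(n\nabla\phi)-\lambda n\phi-\nabla n\cdot v&=\nabla n\cdot f,
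\end{aligned}
\end{equation}
with $\nu\times A=\nu\times\curl A=0$ and $\rho=\dv v=\phi=0$ on $\Gamma$.

\emph{Step 1: ellipticity.} Give the unknowns the Douglis--Nirenberg weights
$4,2,4$ and the equations the weights $-2,0,-2$. The principal parts are
\[
(-\Delta-\lambda n)A-(n-1)v,\qquad(-\Delta-\lambda)v,\qquad
n(-\Delta-\lambda)\phi-\nabla n\cdot v .
\]
The symbol at frequency $\zeta$ is invertible unless $\lambda=|\zeta|^2$ or
$\lambda=\sigma|\zeta|^2$.

Consider a decaying solution of the frozen homogeneous half-space problem, with
tangential frequency $\xi$ and $(\xi,\lambda)\ne0$. First $\dv v$ and then
$\dv A$ solve homogeneous Dirichlet problems, so both vanish. If $\lambda=0$,
then $(n-1)\int|v|^2=\int\curl^2A\cdot\bar v=0$, whence $v=A=0$. If
$\lambda\ne0$, then $E=v+\lambda A$ and $E_0=v$ solve \eqref{ite}. They are
plane waves with decay rates $\kappa=(|\xi|^2-\lambda n)^{1/2}$ and
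$\kappa_0=(|\xi|^2-\lambda)^{1/2}$. Matching their data requires
$\kappa=\kappa_0$ in the transverse electric polarization, and
$\kappa/n=\kappa_0$ in the transverse magnetic one. Since $n\neq1$,
\begin{equation}\label{brew}
\kappa=\kappa_0\ \Longrightarrow\ \lambda=0,\qquad
\kappa/n=\kappa_0\ \Longrightarrow\ \lambda=(1+\sigma)|\xi|^2 .
\end{equation}
So $A=v=0$ in the situations (a) and (b), and then $\phi=0$.

By (A1) in the Appendix, \eqref{ext} is uniquely solvable for large parameter.
The norm of the solution is at most $C|\lambda|\|(f,g)\|$ in case (a) and
$C\|(f,g)\|$ in case (b). The scalar Dirichlet problems used below are uniquely
solvable for the same reason. For fixed $\lambda$, all these problems depend
continuously on $n\in C^4$.

\emph{Step 2: return to \eqref{res}.} The divergence of the second equation
gives $\dv v=0$. The divergence of the first, minus the third, gives
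$-\Delta\rho-\lambda n\rho=0$, so $\rho=0$. Thus $(\bP A,v)$ solves
\eqref{res} and lies in $\cD$.

For uniqueness let $(u,v)\in\cD$ solve \eqref{res} with $f=g=0$. Find
$p_1\in H^5\cap H^1_0$ with $-\dv(n\nabla p_1)-\lambda np_1=\dv(nu)-np$. Then
$A=u+\nabla p_1$, $v$ and $\phi=p-\lambda p_1$ satisfy $\rho=0$ and solve the
homogeneous problem \eqref{ext}, whose last equation gives $\phi\in H^4$. Hence
$v=0$ and $u=\bP A=0$.
\end{proof}

Fix a large negative $\lambda_0$ and put $S=R(\lambda_0)$. Since $S$ gains two
derivatives, its singular values as an operator on $\cH$ are $O(j^{-2/3})$.

\subsection{A non-elliptic direction}

Let $\mathcal S_r=\{\tau e^{i\pi/8}:1\le\tau\le r\}$.

\begin{proposition}\label{P2}
Let $n_0\in\cN$ and let $k\ge4$ be an integer. There are indices $n_r\in\cN$,
tending to $n_0$ in $C^k$ as $r\to\infty$, whose resolvents exist on
$\mathcal S_r$ and satisfy
\begin{equation}\label{seg}
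\|R(\lambda)\|<r^{\log r}\qquad(\lambda\in\mathcal S_r).
\end{equation}
\end{proposition}

\begin{proof}
Put $t=r^{-(\log r)/2}$ and call a quantity negligible if it is $O(r^Ct)$. Let
$K$ be of size $r^{C_1}$, with $K\in L\Z$ on a layer. Consider
\[
\sigma=\sigma_1+w,\qquad
\sigma_1=\frac1{n_0}+K^{-k-3/4}\sum_{l=1}^3e^{iKx_l},\qquad
w\in C_c^\infty(D),\quad\|w\|_{C^{4k}}\le1/r .
\]
These functions are bounded in $C^{k,1/2}$ and tend to $1/n_0$ in $C^k$. In
particular the corresponding operators $S$ are uniformly bounded. We denote by
$C_0$ exponents that do not depend on $C_1$.

\emph{Step 1.} We claim that, if $C_1$ is large, there are at most $r^C$
functions $w_j\in C_c^\infty(D)$, with $\sum\|w_j\|_{C^{4k}}\le1/(2r)$, that
have the following property. For every $w$ as above, if
$\lambda\in\mathcal S_r$, $\|X\|_\cD\asymp1$ and $\|(\cA-\lambda)X\|\le t$, then
\begin{equation}\label{nonnull}
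\max_j\Big|\int_Dw_j\,\cK X\cdot\cK X\Big|\ge r^{-C}.
\end{equation}

Write $(\cA-\lambda)X=(f,g)$ and $E=\sigma\cK X$. We have $\|X\|_\cH\ge c/r$ and
$\bP E=v+\lambda u+f$. Thus $\nu\times(v-E)=0$, and we may test
$\curl^2v-\lambda v=g$ with $\overline{v-E}$. As $\arg\lambda=\pi/8$, this gives
$\|v\|_{L^2}\le Cr(\|E\|_{H^1}+t)$, and the same bound for $\|u\|_{L^2}$
follows. Since $\|u\|_{H^4}$ and $\|E\|_{H^2}$ are bounded, interpolation yields
$\|E\|_{L^2}\ge r^{-C_0}$. Since $E$ is bounded, there is a ball in $D$ with
radius $2r^{-C_0}$ and centre $x^0$ such that $|E(x^0)|\ge r^{-C_0}$.

Replace $X$ by $((\lambda-\lambda_0)S)^kX$. This changes $X$ negligibly in
$\cD$. By \eqref{Eeq} and interior regularity, $\cK S^k$ maps $\cH$ to
$H^{2k}\subset C^{k+2}$ on the concentric half ball, with norm at most $r^C$. On
that ball, therefore, $\|E\|_{C^{k+2}}\le r^C$, and the right side
$\mathbf e$ of \eqref{Eeq} is negligible in $C^{k+2}$. Schauder estimates for
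\eqref{Eeq}, which use only $\|n\|_{C^{k,1/2}}$, give
$|\partial^\alpha E(x^0)|\le r^{C_0}$ for $|\alpha|\le k$. Now
\[
\tfrac12\Delta(E\cdot E)=\sum_l\partial_lE\cdot\partial_lE
-E\cdot\nabla(E\cdot\nabla\log n)-\lambda nE\cdot E-E\cdot\mathbf e .
\]
The derivatives of $\log n$ of order at most $k+1$ are bounded, except that
$|\partial_l^{k+1}\log n|\asymp K^{1/4}$. Let $E_l(x^0)$ be the largest
component of $E(x^0)$. Applying $\partial_l^{k-1}$, we get for large $C_1$
\[
|\partial_l^{k-1}\Delta(E\cdot E)(x^0)|\ge cK^{1/4}|E_l(x^0)|^2-r^{C_0}\ge1 .
\]
So $Q=\cK X\cdot\cK X=n^2E\cdot E$ has a derivative of order at most $k+1$ of
size at least $r^{-C}$ at $x^0$, while $\|Q\|_{C^{k+2}}\le r^C$ on the half
ball. Take bump functions of width $r^{-C'}$, with $C'$ large, centred on a grid
of the same mesh and supported in $D$. Their derivatives of order at most $k+1$,
multiplied by a large negative power of $r$, are the required $w_j$.

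\emph{Step 2.} Take $w=\sum\omega_jw_j$ with $|\omega_j|\le2$. Let $S_1$
correspond to $w=0$, and put
\[
T=(\cA-\lambda)S_1=I+(\lambda_0-\lambda)S_1+\cJ w\cK S_1 .
\]
On a subspace of codimension $O(r^{3/2})$ we have $\|T-I\|\le1/2$. Block
elimination gives $T=T_1\operatorname{diag}(M,I)T_2$, where $M$ is a matrix of
size $O(r^{3/2})$. The factors $M,T_1^{\pm1},T_2^{\pm1}$ are holomorphic in
$\omega$ and are $O(r^C)$ together with their first derivatives. The function
$\Phi=\log\det(M^*M+t^2)$ satisfies $|\Phi|\le r^2$ and, by differentiation,
\begin{equation}\label{lap}
\partial_{\omega_j}\bar\partial_{\omega_j}\Phi
=t^2\big\|(MM^*+t^2)^{-1/2}(\partial_{\omega_j}M)(M^*M+t^2)^{-1/2}
\big\|_{HS}^2 .
\end{equation}
Integration by parts against a cutoff in $\omega_j$ shows that the mean of
\eqref{lap} over the unit polydisc is $O(r^2)$.

Suppose that $\|Te\|\le t$ for a unit vector $e$. Put $X=S_1e$ and
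$e'=[X,\cdot\,]$. By \eqref{sym}, $\|e'T\|\le Ct$, and
$e'(\partial_{\omega_j}T)e$ is the integral in \eqref{nonnull}. Let $e_1$ and
$e_1'$ be the first blocks of $T_2e$ and $e'T_1$. Their norms are $O(r^C)$, the
vectors $Me_1$ and $e_1'M$ are negligible, and
$|e_1'(\partial_{\omega_j}M)e_1|\ge r^{-C}$ for some $j$. For that $j$,
\eqref{lap} is at least $r^{-C}t^{-2}$.

Hence, for fixed $\lambda$, such an $e$ exists only for a fraction $O(r^Ct^2)$
of the unit polydisc. Apply this to a $ct$-net of $\mathcal S_r$, which has
$O(r/t)$ points. For large $r$ we find $\omega$ such that
$\|Te\|\ge t\|e\|/2$ for all $e$ and all $\lambda\in\mathcal S_r$. Since $T$ is
Fredholm of index zero, it is invertible, and $\|R(\lambda)\|\le C/t$.
\end{proof}

\section{Resolvent growth on a periodic layer}\label{S4}

Let $D=D_L$, with coordinates $(x,y)$, $-1<y<1$. The horizontal frequencies are
$\xi\in L\Z^2$. Choose
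\[
\tfrac23<a\le\tfrac34,\qquad \vt=3-\tfrac2a,\qquad
0<\ell\le\tfrac16\,2^{-4/(a\vt)},\qquad N=|N|e^{i\pi/10},\quad|N|\ge100,
\]
and put
\[
n_0(y)=N(\ell-iy)^{-a},\qquad \eps=\vt+\ell^{a\vt/2}+|N|^{-1}.
\]
Then $n_0\in\cN$ and $|\arg(n_0/N)|<a\pi/2$. We can make $\eps$ as small as we
wish by choosing first $a$, and then $\ell$ and $N$.

From now on $c,C$ denote \emph{absolute} positive constants. The constants
$c_*,C_*$, and those implied by $\asymp$, may depend on $a,\ell,N$ but not on
$L$. The symbols $O$, $o$ and the word ``large'' may depend on $L$ and on the
medium as well.

We use the spectral variable $z$ defined by
\[
\lambda=z^a/N,\qquad\re z\ge0 .
\]
The interior of the corresponding $\lambda$-sector contains
$\Sigma(n_0)\setminus\{0\}$.

\subsection{The stratified medium}

Let $\cA_0$ and $R_0$ correspond to $n_0$. Fix $\xi$ and put $s=|\xi|$. Use a
positive orthonormal frame with $\xi=se_1$ and $e_3$ vertical. The mode $\xi$
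splits orthogonally into two invariant polarizations: fields along $e_2$
($p=1$) and fields orthogonal to $e_2$ ($p=2$). With principal square roots, set
\[
\kappa=(s^2-\lambda n_0)^{1/2},\qquad\kappa_0=(s^2-\lambda)^{1/2},\qquad
h(z)=\re\Big(\int_{-1}^1\kappa\,dy+2\kappa_0\Big).
\]

Let $\mathcal G=-\cK R_0\cJ$ and $\mathbf d=\mathcal G\mathbf j$. Then
$E=\mathbf d/n_0+\mathbf j$ solves $\curl^2E=\lambda\mathbf d$ and has the same
Cauchy data as a vacuum solution $E_0$. In each polarization this equation reads
\begin{equation}\label{ode}
Y'=\begin{pmatrix}0&\varrho\\ \kappa^2/\varrho&0\end{pmatrix}Y+\mathbf f ,
\end{equation}
where
\begin{equation}\label{pol}
\begin{array}{lll}
p=1:&\varrho=1,&Y=(E_2,E_2'),\quad\mathbf f=(0,\lambda n_0j_2),\quad
d_2=n_0(Y_1-j_2);\\[3pt]
p=2:&\varrho=n_0,&Y=(\lambda^{-1}(\curl E)_2,-E_1),\quad
\mathbf f=(n_0j_1,-isj_3),\\
&&d_1=-n_0(Y_2+j_1),\quad d_3=isY_1 .
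\end{array}
\end{equation}
The field $E_0$ obeys the homogeneous system with $n_0$ replaced by $1$, and the
two vectors $Y$ agree at $y=\pm1$.

Let $\cM_p$ be the transfer matrix of the loop that runs from $0$ to $1$ in the
medium, from $1$ to $-1$ in vacuum, and from $-1$ to $0$ in the medium. Then
$\det\cM_p=1$, and
\[
F_p=\det(I-\cM_p)=2-\tr\cM_p
\]
is entire in $\lambda$ of order at most $1/2$. Its nonzero zeros are
transmission eigenvalues, so $F_p\not\equiv0$. Let $B_{\xi,p}(z)$ be the
Blaschke product of its zeros in $\re z>0$, and put
$b_{\xi,p}=-\log|B_{\xi,p}|$.

By variation of constants, for $\lambda\ne0$ the resolvent on the block
$(\xi,p)$ has the form $T_0+T_1(I-\cM_p)^{-1}T_2$ with holomorphic $T_i$. By
(A3), the algebraic multiplicity of a nonzero eigenvalue of this block is at
most its order as a zero of $F_p$.

\begin{lemma}\label{L2}
Let $r>0$ and $\Psi(s,r)=2\int_\ell^\infty((r/\tau)^a-s^2)_+^{1/2}\,d\tau$.
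\begin{enumerate}
\item[(a)] If $F_p\neq0$ at $z=r$, then
\[
b_{\xi,p}(r)\le h(r)-\log|F_p(r)|+C\ell(r/\ell)^{a/2}
+C\min\big(|N|^{-1}s^{\vt-2}r,\ r^{a/2}\big)+C_* .
\]
\item[(b)] If $s$ is large and $\ell/2\le rs^{-2/a}\le1/4$, then
$\big|h(r)-\log|F_p(r)|-\Psi(s,r)\big|\le C_*$.
\item[(c)] If $s$ is large, $B_{\xi,p}$ has no zero with $|z|\le s^{2/a}/4$, and
\[
c\,s^{\vt-2}\re z\le b_{\xi,p}(z)\le C\,s^{\vt-2}\re z
\qquad(|z|\le s^{2/a}/8).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\asymp s+|\lambda|^{1/2}$ be large. Suppose that (A4) applies on a path
$\gamma$ from $-1$ to $1$ in the closed upper half-plane, where $n_0$ is
holomorphic. Composing with the vacuum leg gives
\begin{equation}\label{Fas}
F_p=e^{\int_\gamma\kappa\,dy+2\kappa_0}\big(c_pA_p+O(\mu^{-1})\big),\qquad
A_p=\mu^{-2}\prod_\pm\Big(\frac{\kappa(\pm1)}{\varrho(\pm1)}-\kappa_0\Big),
\end{equation}
where $c_p$ is holomorphic and $|c_p|\asymp1$. The zeros of $A_p$ are restricted
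by \eqref{brew}.

First let $|N\lambda|\le4^{-a}s^2$ and $\mu=s$, and take the polygon
$-1\to i\to1$. On it $|\lambda n_0|\le s^2/2$, so $|\arg\kappa|\le\pi/12$ and
(A4) applies. In this $\lambda$-disc $A_2$ has no zero, and $A_1$ has only a
double zero at $0$. Since $\cM_1=I$ at $\lambda=0$, the function $F_1$ also
vanishes there to second order. By Rouché's theorem $F_p$ has no nonzero zero in
the disc. The maximum principle shows further that the error in \eqref{Fas} is
$O(|\lambda/s^2|^2/s)$ when $p=1$.

For $z=r$, the function $\kappa$ is holomorphic between the polygon and the real
axis, except on the cut $\ell\le\ell-iy\le rs^{-2/a}$. Its values on the left
and right of the cut are $i|\kappa|$ and $-i|\kappa|$. Hence
$\int_{-1}^1\kappa\,dy-\int_\gamma\kappa\,dy=\Psi(s,r)$, which proves (b).

For imaginary $z$ there is no cut, and (A4) also applies on $[-1,1]$. So on the
imaginary axis $\log|F_p|\le h+C_*$ for all $s$. For large $s$, \eqref{brew} and
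\eqref{Fas} also give there
\[
\log|F_p|\ge h-C_*\big(1+\log^+(s^{2/a}/|z|)\big).
\]
Let $\mathcal P$ denote the Poisson integral over this axis. The function $h$ is
subharmonic, with $0\le h=O(1+|z|^{a/2})$ for fixed $s$. The Poisson--Jensen
formula for $F_p$ and the Riesz formula for $h$ give
\begin{equation}\label{PJ}
b_{\xi,p}=h-\log|F_p|+G_h+\mathcal P\big[\log|F_p|-h\big],
\end{equation}
where $G_h\ge0$ is the Green potential of $\Delta h/2\pi$.

The Riesz measure of $\omega\mapsto\re(s^2-\omega)^{1/2}$ is the image of
$d\eta/\pi$, $\eta>0$, under $\omega=s^2+\eta^2$. With the Green function $G$ of
(A5), we obtain
\[
G_h(r)\le\frac1\pi\int_0^\infty\!\!\int_\R
G\big(r,(s^2+\eta^2)^{1/a}(\ell-iy)\big)\,dy\,d\eta
+\frac2\pi\int_0^\infty G\big(r',(s^2+\eta^2)^{1/a}\big)\,d\eta ,
\]
where $r'=|N|^{-1/a}r$. The inner integral equals
$2\pi\min(r(s^2+\eta^2)^{-1/a},\ell)$, so the first term is at most
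$C\ell(r/\ell)^{a/2}$. The second is at most $Cr's^{1-2/a}$ if
$s^{2/a}\ge2r'$, and at most $C(r')^{a/2}$ otherwise. Since $1-2/a=\vt-2$, this
proves (a).

At $r=s^{2/a}/8$ we have $cs\le\Psi\le Cs$ and $0\le G_h\le Cs$. By (b) and
\eqref{PJ}, $cs\le b_{\xi,p}(r)\le Cs$ for large $s$. The function $b_{\xi,p}$
is positive and harmonic in the half-disc of radius $2r$, and vanishes on its
diameter. The boundary Harnack inequality gives (c).
\end{proof}

We now fix a sequence of scales. Put
\[
Z_k=\ell\,2^{2k/(a\vt)},\qquad t_k=\frac{2^k}{\vt L^2},\qquad
\widetilde B_k=\prod_{|\xi|^{2/a}\le64Z_{k+1}}B_{\xi,1}B_{\xi,2}.
\]
Note that $Z_{k+1}\ge2^8Z_k$. For large $k$, the product $\widetilde B_k$
contains every zero of every $B_{\xi,p}$ with $|z|\le16Z_{k+1}$. We shall use
\begin{equation}\label{sum}
\sum_{0<|\xi|\le s}|\xi|^{\vt-2}\le\frac{Cs^\vt}{\vt L^2}.
\end{equation}
Letting $z\to0$ in Lemma \ref{L2}(c), we see that the zeros $\zeta$ of
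$\widetilde B_k$ satisfy $\sum\re(1/\zeta)\le C\ell^{a\vt/2}t_k+O(1)$. The mean
of $G(\cdot,\zeta)$ over $[Z,2Z]$ is at most $CZ\re(1/\zeta)$. Hence for large
$k$ we can choose $z_k\in[Z_k,2Z_k]$ with
\begin{equation}\label{low}
|\widetilde B_k(z_k)|\ge e^{-C\eps t_kz_k}.
\end{equation}
Finally set
\[
s_k=(z_k/\ell)^{a/2},\qquad I_k=\{\xi:|\xi_2|\le10s_k\},\qquad
I_k'=\{\xi:10s_{k-1}<\xi_2\le10s_k\}.
\]
Then $2^k\le s_k^\vt\le2^{k+1/8}$. The product $t_kz_k$ lies between absolute
multiples of $\ell s_k^3/(\vt L^2)$. At $z=z_k$ we have
$\lambda n_0(0)=|\lambda|\|n_0\|_\infty=s_k^2$.

\subsection{Triangular perturbations}

Order $L\Z^2$ lexicographically, comparing $\xi_2$ first. A row is a set on
which $\xi_2$ is constant. Consider $\sigma=1/n_0+w$, so that $\cA=\cA_0+\cW$
with $\cW=\cJ w\cK$. We call $w\in C_c^\infty(D)$ \emph{triangular} if its
Fourier series contains only modes $\xi<0$ and $\|w\|_{C^2}\le\delta_0$. Here
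$\delta_0$ is fixed so small that
\begin{itemize}
\item $n\in\cN$ and $|\arg(n/N)|<a\pi/2$;
\item $\|\cW\|_{\cD\to\cH}\le1$;
\item the product of $\|\cW\|$ with $\|R_0(\lambda_0)\|$, and with the bound in
Proposition \ref{P1}(b), is at most $1/2$.
\end{itemize}

By the Neumann series at $\lambda_0$ and analytic continuation, $R$ is then
block triangular, with the same diagonal blocks as $R_0$. For an order interval
$I$, let $\pi_I$ be the projection onto its modes and let $\cH_I=\pi_I\cH$. Then
$R_I=\pi_IR\pi_I$ is the resolvent of $\pi_I\cA\pi_I$ on $\cH_I$. If $I$ is
split into a lower interval $I''$ and an upper interval $I'$, then
\begin{equation}\label{block}
R_I=\begin{pmatrix}R_{I''}&0\\0&1\end{pmatrix}
\begin{pmatrix}1&-\pi_{I''}\cW R_{I'}\\0&R_{I'}\end{pmatrix},\qquad
1+\|R_I\|\le(1+\|R_{I'}\|)(1+\|R_{I''}\|).
\end{equation}
If $I$ meets finitely many rows, $B_I=\prod_{\xi\in I}B_{\xi,1}B_{\xi,2}$
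converges by Lemma \ref{L2}(c). We write $\wedge^j$ for exterior powers, so that
$\|\wedge^jT\|$ is the product of the $j$ largest singular values of $T$.

\begin{lemma}\label{L3}
Let $w$ be triangular.
\begin{enumerate}
\item[(a)] For large $k$, $\widetilde B_kR$ is holomorphic in
$\{\re z>0,\ |z|<8z_{k+1}\}$.
\item[(b)] There is a holomorphic function $q$ on $\re z>0$, with
$1/|q(z)|\le|z|^{O(1)}$ for large $|z|$, such that
\[
|qB_I|\,\|\wedge^jR_I\|\le1\qquad(\re z>0,\ 0\le j\le3)
\]
for every interval $I$ that meets finitely many rows.
\item[(c)] There is an absolute $c_0>0$ such that, for large $k$ and
$z_k\le|z|\le3z_{k+1}$,
\[
|B_{I_k'}|\,(1+\|R_{I_k'}\|)\le|z|^{O(s_k^2)}e^{-c_0t_k\re z}.
\]
\item[(d)] For large $k$, $|z|\le3z_k$ and $f\in\cH_{I_k}$, we have
$\|Rf\|\le2\|R_{I_k}f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any interval $I$, the traces of $R_I(\lambda_0)^j$, $j\ge2$, depend only on
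the diagonal blocks. By (A2), the eigenvalues of $\pi_I\cA\pi_I$ and their
algebraic multiplicities are the same as for $w=0$. Taking $I=L\Z^2$ gives (a).

In (b), it follows from this and (A3) that $B_I\wedge^jR_I$ is holomorphic in
$\re z>0$. Let the polynomial $q_0(\lambda)$ cancel the finitely many poles of
$R$ on the two boundary rays. Put $q=\delta\,q_0(\lambda)^3(1+z)^{-M}$. If $M$
is large and $\delta$ is small, Proposition \ref{P1}(a) gives the inequality on
the imaginary axis, for all $I$. As $I$ meets finitely many rows, the Sobolev
embedding is two-dimensional, and $R_I(\lambda_0)$ has singular values $O(1/j)$
on $\cH_I$. By (A2), $\log\|R_I\|\le O(|z|^{0.9})$ on a sequence of large
half-circles. The Phragmén--Lindelöf principle gives (b).

The same argument applies to one polarization of one mode. Hence
\[
|qB_{\{\xi\}}|(1+\|R_{\{\xi\}}\|)\le2\max_p|B_{\xi,p}| .
\]
Split $I_k'$ into $O(s_k^2)$ intervals: the single points with
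$|\xi_1|\le10s_k$, and the remaining half-rows. Apply \eqref{block}, using (b)
for the half-rows and Lemma \ref{L2}(c) for the points. The latter applies
because $3z_{k+1}\le s_{k-1}^{2/a}$, by the condition on $\ell$. Over these
points
\[
\sum|\xi|^{\vt-2}\ge c\,\frac{s_k^\vt-s_{k-1}^\vt}{\vt L^2}\ge ct_k ,
\]
which proves (c).

For (d), Proposition \ref{P1}(b) applies to all modes of the interval $I''$
below $I_k$. A Neumann series gives $\|R_{I''}\|\|\cW\|\le1$, and (d) follows
from \eqref{block}.
\end{proof}

\subsection{A nearly extremal perturbation}

We show that one perturbation can make Lemma \ref{L3}(b) almost an equality at
all large scales. The idea is that each mode with $|\xi|<0.9s_k$ amplifies a
source near $y=0$, once in each polarization. We connect about $s_k^2$ such
modes in series.

\begin{proposition}\label{P3}
If $L$ is large enough, there is a triangular $w$ such that, for all large $k$,
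\[
|B_{I_k}(z_k)|\,\|\wedge^2R_{I_k}(z_k)\|\ge e^{-C\eps t_kz_k}.
\]
\end{proposition}

\begin{proof}
Fix a nonzero $\psi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\psi\le1$. Put
\[
\psi_k(y)=\psi(s_k^{3/2}y),\qquad l_k=\lceil0.6s_k/L\rceil,\qquad
\alpha=L(-1,0),\qquad\alpha_k=L(2l_k,-1),
\]
and
\[
w=\sum_{k\ge k_1}e^{-\sqrt{s_k}}\,\psi_k(y)^2
\big(\omega_ke^{i\alpha\cdot x}+\omega_k'e^{i\alpha_k\cdot x}\big),\qquad
|\omega_k|,|\omega_k'|\le1 .
\]
This function is smooth, and it is triangular if $k_1$ is large. By Lemma
\ref{L3}(a) and \eqref{low}, $R(z_k)$ exists for all these $w$. It is therefore
holomorphic in the coefficients. Fix a large $k$, put $z=z_k$ and $l=l_k$, and
let $\hat\psi=\psi_k/\|\psi_k\|_{L^2}$.

\emph{Step 1: a single mode.} Let $K_\xi=\psi_k\mathcal G\psi_k$ on the mode
$\xi$, as an operator on $L^2(-1,1)^3$.

If $s\ge1.1s_k$, then $\|K_\xi\|=O(1)$. Indeed, let $\chi\in C_c^\infty(-1,1)$
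be a fixed cutoff. By Proposition \ref{P1}(b), $\chi\mathcal G\chi$ is uniformly
bounded on $H^2$ on the sum of these modes. By \eqref{sym} it equals its
transpose. So it is bounded on $H^{-2}$ and, by interpolation, on $L^2$.

For $s\le1.1s_k$ use the variables $(Y_1,Y_2/s_k)$. Let $\mathcal T(y)$ be the
transfer matrix from $0$ to $y$. It equals $I+O(s_k^{-1/2})$ on the support of
$\psi_k$. The solution of \eqref{ode} with the matching conditions is
\[
Y=\mathcal T(y)\Big(\mathbf c+\int_{-1}^y\mathcal T^{-1}\mathbf f\Big),\qquad
\mathbf c=F_p^{-1}(\cM_p-I)\int_{-1}^1\mathcal T^{-1}\mathbf f .
\]
In \eqref{pol}, the maps $\mathbf j\mapsto\mathbf f$ and $Y\mapsto\mathbf d$
together carry one factor $s_k$. The support has length at most $s_k^{-3/2}$. So
the terms without $\mathbf c$ contribute $O(1)$ to $K_\xi$, and
\begin{equation}\label{Kup}
\|K_\xi\|\le C_*\big(1+s_k^{-1/2}\max_p\|\cM_p\|/|F_p|\big).
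\end{equation}
Moreover $\|\cM_p\|\le e^{h+o(s_k)}$ uniformly. To see this, use (A4) outside an
arbitrarily small fixed neighbourhood of $y=0$, and Gronwall's inequality inside
it.

Now let $s\le0.9s_k$ and $\eta=(s_k^2-s^2)^{1/2}$. Then (A4) applies to each of
the three legs, and $\kappa(0^\pm)=\mp i\eta$. Since $\arg\lambda=-\pi/10$ and
$|n_0|\ge50$, \eqref{brew} gives $|A_p|\asymp1$. The vectors $\mathbf w_-(0^+)$
and $\mathbf w_+(0^-)$ of (A4) are both multiples of
$\mathbf r=(1,i\eta/(\varrho(0)s_k))$. Therefore
\[
\cM_p=e^{h}\big(c_p'\,\mathbf r\det(\mathbf r,\cdot)+O(s_k^{-1})\big),\qquad
|c_p'|\asymp1 .
\]
The leading matrix has trace zero. Hence
\[
\gamma_{\xi,p}:=s_k^{-1/2}e^{h}/|F_p|\ge c_*s_k^{1/2}.
\]
The matrix $F_p^{-1}(\cM_p-I)$ has determinant $1/F_p$, so its smaller singular
value is $1/\|\cM_p-I\|=o(1)$. Up to an error $o(1)$ it is thus of rank one,
with range and kernel spanned by vectors $\mathbf r+o(1)$. Inserting this in
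\eqref{pol} gives, uniformly in $\xi$,
\begin{equation}\label{Kxi}
K_\xi=\mathbf a_\xi\Theta_\xi\mathbf b_\xi^*+O(1).
\end{equation}
Here $\Theta_\xi$ is a diagonal $2\times2$ matrix with entries of modulus
$\asymp\gamma_{\xi,p}$. The maps $\mathbf a_\xi,\mathbf b_\xi:\C^2\to L^2$ are
\[
\mathbf a_\xi=\hat\psi\,\Big(e_2,\frac{\eta e_1-se_3}{s_k}\Big)+o(1),\qquad
\mathbf b_\xi=\hat\psi\,\Big(e_2,\frac{\eta e_1+se_3}{s_k}\Big)+o(1).
\]
The displayed pairs are orthonormal bases of the planes orthogonal to
$(\xi,\eta)$ and to $(-\xi,\eta)$. For $|\xi|,|\xi'|\le0.62s_k$ it follows that
\begin{equation}\label{trans}
|\det\mathbf b_{\xi'}^*\mathbf a_\xi|
=\frac{|\eta\eta'-\xi\cdot\xi'|}{s_k^2}+o(1)\ge0.2,\qquad
\|(\mathbf b_{\xi'}^*\mathbf a_\xi)^{-1}\|\le6 .
\end{equation}

\emph{Step 2: a dominant path.} Let
$Q_k=\{\xi:|\xi_1|\le Ll,\ |\xi_2|\le Ll/4\}$. It lies in $|\xi|\le0.62s_k$.
List its points as $\xi^0>\dots>\xi^J$, where $J=O(s_k^2)$. Each difference
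$\xi^{j+1}-\xi^j$ is $\alpha$ or $\alpha_k$.

Let $\xi\in Q_k$ and $\xi'=\xi+m(\alpha_k-\alpha)$ with
$m\in\Z\setminus\{0\}$. We claim that, if $L$ is large, then for large $k$
\begin{equation}\label{dom}
\|K_{\xi'}\|\,\|\Theta_\xi^{-1}\|\le10^{-4}.
\end{equation}
This is clear if $|\xi'|\ge1.1s_k$. Otherwise $|\xi|\ge0.1s_k$. Writing
$\xi=L(m_1,m_2)$, we have
\[
L^{-2}(|\xi'|^2-|\xi|^2)=(2l+1)\big(m^2(2l+1)+2mm_1\big)+m^2-2mm_2\ge l,
\]
so $|\xi'|\ge|\xi|+L/3$. Lemma \ref{L2}(b) applies to both modes. The function
$\Psi(\cdot,z_k)$ is nonincreasing, and its derivative is at most $-c_*$ on
$[0.1s_k,0.9s_k]$. By \eqref{Kup}, the left side of \eqref{dom} is at most
$C_*e^{-c_*L}+o(1)$ if $|\xi'|\le0.9s_k$. It is $o(1)$ if
$0.9s_k\le|\xi'|\le1.1s_k$. This proves \eqref{dom} and fixes $L$.

Let $\mathbf b$ be the leading term of $\mathbf b_{\xi^0}$, placed in the mode
$\xi^0$. Define
\[
\Delta(\omega)=\det\big(\mathbf a_{\xi^J}^*\,\psi_k\,\pi_{\{\xi^J\}}\cK R\cJ\,
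\psi_k\mathbf b\big).
\]
Then $|\Delta|\le s_k^{O(1)}\|\wedge^2R_{I_k}\|$. Suppose first that
$|\omega_k|=|\omega_k'|=1$ and that all other coefficients vanish. Expand
$-\cK R\cJ=\mathcal G+\mathcal Gw\mathcal G+\cdots$ as a Taylor series. Every
path from $\xi^0$ to $\xi^J$ with steps $\alpha,\alpha_k$ has exactly $J$ steps.
After $j$ steps it lies in $\xi^j+\Z(\alpha_k-\alpha)$. Let $K^j$ be the direct
sum of the $K_\xi$ over this set, and let
$W=\omega_ke^{i\alpha\cdot x}+\omega_k'e^{i\alpha_k\cdot x}$. With an index $j$
standing for $\xi^j$, we have
\[
|\Delta|=e^{-2J\sqrt{s_k}}\,
\big|\det\big(\mathbf a_J^*K^JWK^{J-1}\cdots WK^0\mathbf b\big)\big| .
\]

We estimate this product by an invariant cone argument, as in the avalanche
principle \cite{GS}. By \eqref{Kxi} and \eqref{dom},
$K^j=\mathbf a_j\Theta_j\mathbf b_j^*+\mathcal E_j$ with
$\|\mathcal E_j\|\|\Theta_j^{-1}\|\le10^{-4}$. Suppose that the product ending
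with $K^j$ equals $(\mathbf a_j+\mathbf z_j)T_j$, where $T_j$ is a $2\times2$
matrix and $\|\mathbf z_j\|\le1/50$. By \eqref{trans}, the matrix
$N_j=\mathbf b_{j+1}^*W(\mathbf a_j+\mathbf z_j)$ has $\|N_j^{-1}\|\le12$. The
next product has the same form, with
\[
T_{j+1}=\Theta_{j+1}N_jT_j,\qquad
\mathbf z_{j+1}=\mathcal E_{j+1}W(\mathbf a_j+\mathbf z_j)N_j^{-1}
\Theta_{j+1}^{-1},\qquad\|\mathbf z_{j+1}\|\le1/50 .
\]
The induction starts in the same way from $\mathbf b_0^*\mathbf b=I+o(1)$. We
conclude that
\begin{equation}\label{Dlow}
\log|\Delta|\ge\sum_{\xi\in Q_k}\sum_p\big(h-\log|F_p|\big)-O(s_k^{5/2}).
\end{equation}

\emph{Step 3: all scales at once.} Let all the coefficients be independent and
uniformly distributed on the unit circle. If $P$ is a polynomial of degree $d$
with $P(0)\ne0$, factorization shows that the mean of $\log^+|P(0)/P(\tau)|$
over $|\tau|=1$ is at most $Cd$.

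Starting from the situation of Step 2, first restore the $\omega_j$, $j\ne k$,
multiplied by a common factor $\tau$. The paths still have $J$ steps, so
$\Delta$ is a polynomial in $\tau$ of degree at most $2J$. Then restore the
$\omega_j'$, $j\neq k$, in the same way. Each of these terms lowers the row by
one, so by \eqref{block} the degree in $\tau$ is now $O(s_k)$. By rotation
invariance, the positive part of the total decrease of $\log|\Delta|$ has
expectation $O(s_k^2)$. It exceeds $s_k^{5/2}$ with probability
$O(s_k^{-1/2})$. By the Borel--Cantelli lemma, almost surely \eqref{Dlow} holds
for the full $w$ and all large $k$. Fix such a $w$.

\emph{Step 4: comparison with $B_{I_k}$.} Apply Lemma \ref{L2}(a) in $Q_k$. In
$I_k\setminus Q_k$ we have $|\xi|\ge0.15s_k$, so Lemma \ref{L2}(c) applies.
Together with \eqref{Dlow} this gives
\[
-\log|B_{I_k}\Delta|\le C\ell s_k\,\#Q_k
+\frac{Cz_k}{|N|}\sum_{Q_k\setminus\{0\}}|\xi|^{\vt-2}
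+Cz_k\sum_{I_k\setminus Q_k}|\xi|^{\vt-2}+O(s_k^{5/2}).
\]
The first and third terms are at most $CL^{-2}s_k^\vt z_k\le C\vt t_kz_k$. For
the third we used that $I_k$ is a strip of width $20s_k$ and that $\vt\le1/3$.
The second term is at most $C|N|^{-1}t_kz_k$ by \eqref{sum}. The last is
$o(t_kz_k)$.
\end{proof}

\section{Main results on transmission eigenvalues}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Discreteness follows from the compactness of $S$. It suffices to prove
completeness in $\cH$. Applying $S$ then gives completeness in $\cD$, and Lemma
\ref{L1} gives it in $\cX$. Since root spaces are finite-dimensional, there are
then infinitely many eigenvalues.

Let $f$ be orthogonal to all root vectors and let $X\in\cH$. The function
$\varphi(\lambda)=(R(\lambda)X,f)_\cH$ is entire, and of order at most $3/2$ by
(A2). It is $O(|\lambda|)$ on each ray outside $\Sigma(n)$. We show that it is
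$O(|\lambda|)$ in the whole plane. Then
$2(S^3X,f)=\varphi''(\lambda_0)=0$ for all $X$, and $f=0$ because $S$ has dense
range.

(i) The opening of $\Sigma(n)$ is at most $\max(\theta(n),\pi/2)<2\pi/3$.
Finitely many rays outside $\Sigma(n)$ thus cut the plane into sectors of
opening less than $2\pi/3$. The Phragmén--Lindelöf principle applies in each.

(ii) Let $\cN_j$ be the set of $n\in\cN$ for which \eqref{seg} holds for some
$r>j$. It is open by Proposition \ref{P1}(a) and the resolvent identity. It is
dense by Proposition \ref{P2}. Let $n\in\bigcap_j\cN_j$, and let $r$ be large
and satisfy \eqref{seg}. The ray $\arg\lambda=\pi/8$ cuts the right half-disc of
radius $r$ into two sectors of opening at most $5\pi/8$. Estimating the harmonic
measure of their arcs gives
\[
\log|\varphi(\lambda)|\le O(\log^2r)+O\big(r^{1.55}(|\lambda|/r)^{8/5}\big).
\]
This is $O(\log^2r)$ for $|\lambda|\le r^{1/32}$. Such $r$ can be arbitrarily
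large, so the Phragmén--Lindelöf principle gives $\varphi=O(|\lambda|)$ in the
right half-plane. The left half-plane is treated as in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose the parameters of Section \ref{S4} so that $a\pi<\theta$ and $\eps$ is
below a sufficiently small absolute constant. Take $L$ and $w$ from Proposition
\ref{P3}. Then $\theta(n)<\theta$. We shall construct holomorphic functions
$X(z)$ that are very large although $(\cA-\lambda)X$ is not, and show that
completeness forbids this.

\emph{Step 1: a scalar multiplier.} Write $R_k=R_{I_k}$. Choose an isometry
$V_k:\C^2\to\cH_{I_k}$ and a coisometry $U_k:\cD\to\C^2$ such that
$|\det U_kR_kV_k|\ge\frac12\|\wedge^2R_k\|$ at $z_k$. Put
\[
\beta_k=qB_{I_k}\det(U_kR_kV_k).
\]
By Lemma \ref{L3}(b), Proposition \ref{P3} and \eqref{low}, the function
$\beta_k\widetilde B_k$ is holomorphic, bounded by $1$, and of modulus at least
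$e^{-C\eps t_kz_k}$ at $z_k$. Let $g_k$ be the function that Lemma \ref{L4}
assigns to it, with $r=z_k$ and $\tau=C\eps t_k$. Fix a large $k_0$ and put
\[
g=e^{-(1+z)^{4/5}}\,\widetilde B_{k_0}\prod_{k>k_0}g_k .
\]
Since $t_{k+1}=2t_k$ and $z_{k+1}\ge2^7z_k$, the product converges, and
\begin{equation}\label{glow}
|g(z_{k_0})|\ge e^{-C\eps t_{k_0}z_{k_0}}.
\end{equation}
In the half-plane let $\Omega_{k_0}=\{|z|<3z_{k_0+1}\}$, and let
$\Omega_k=\{z_k<|z|<3z_{k+1}\}$ for $k>k_0$. By Lemma \ref{L4},
\begin{equation}\label{gup}
|g|\le|\widetilde B_k|\prod_{k_0<j\le k}|\beta_j|\cdot
e^{C\eps t_k\re z-c|z|^{4/5}}\quad\text{in }\Omega_k .
\end{equation}
In $\Omega_k\cap\Omega_{k+1}$ the right side may be multiplied by
$|\beta_{k+1}|$.

\emph{Step 2: moving the source to higher modes.} By Proposition \ref{P3} and
Lemma \ref{L3}(c),
\[
\|R_k(z_k)\|\ge\|\wedge^2R_k(z_k)\|^{1/2}\ge e^{(c_0/2-C\eps)t_kz_k}.
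\]
Choose a unit vector $f^0\in\cH_{I_{k_0}}$ on which $R_{k_0}(z_{k_0})$ attains
at least half its norm. Define $f_k(z)\in\cH_{I_k}$ by
\[
f_{k_0}=g\,e^{-c_0t_{k_0}z/4}f^0,\qquad
f_k=V_k(U_kR_kV_k)^{-1}U_kR_kf_{k-1},
\]
and put $X_k=Rf_k$.

Let $v_1,v_2$ be the columns of $V_k$. By Cramer's rule, the coefficients of
$f_k$ are matrix elements of $\wedge^2R_k$ on $f_{k-1}\wedge v_i$, divided by
$\det U_kR_kV_k$. With Lemma \ref{L3}(b) and \eqref{gup}, this shows that
$f_k/\widetilde B_k$ is holomorphic in $\Omega_k$. By Lemma \ref{L3}(a), so is
$X_k$.

Use \eqref{block} with $I=I_k$ and $I'=I_k'$. The right factor fixes $f_{k-1}$,
which has no modes in $I_k'$, and it maps $v_i$ to a vector of norm at most
$2(1+\|R_{I_k'}\|)$. The exterior square of the left factor has norm at most
$1/|qB_{I''}|$. Hence
\begin{equation}\label{fk}
\|f_k\|\le C|\beta_k|^{-1}|B_{I_k'}|\,(1+\|R_{I_k'}\|)\,\|f_{k-1}\| .
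\end{equation}
Next, $Y=R_k(f_k-f_{k-1})$ satisfies $U_kY=0$, and
\[
(\wedge^3R_k)(v_1\wedge v_2\wedge f_{k-1})=-R_kv_1\wedge R_kv_2\wedge Y .
\]
The right side has norm at least $|\det U_kR_kV_k|\,\|Y\|$. By Lemma
\ref{L3}(b) and (d),
\begin{equation}\label{diff}
\|X_k-X_{k-1}\|_\cD\le2|\beta_k|^{-1}\|f_{k-1}\|
\quad\text{in }\Omega_{k-1}\cap\Omega_k .
\end{equation}

Iterate \eqref{fk}, using Lemma \ref{L3}(c) for the last step and Lemma
\ref{L3}(b) for the earlier ones. In view of \eqref{gup}, for $k>k_0$,
\[
\|f_k\|\le|z|^{O(s_k^2)}e^{-(c_0-C\eps)t_k\re z-c|z|^{4/5}}
\quad\text{in }\Omega_k .
\]
For $k=k_0$ the same bound holds without the first factor and with $c_0/4$ in
place of $c_0$. In $\Omega_k\cap\Omega_{k+1}$ these bounds hold for
$f_k/\beta_{k+1}$ too. We have $C\eps<c_0/8$, and $s_k^2=O(|z|^{3/4})$ for
$|z|\ge z_k$. So, for large $k_0$, \eqref{diff} and \eqref{glow} give
\begin{equation}\label{three}
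\begin{gathered}
\|f_k\|\le1\ \text{ in }\Omega_k,\qquad
\|X_k-X_{k-1}\|_\cD\le|z|^{-3}\ \text{ in }\Omega_{k-1}\cap\Omega_k,\\
\|X_{k_0}(z_{k_0})\|_\cD\ge e^{ct_{k_0}z_{k_0}}.
\end{gathered}
\end{equation}

\emph{Step 3: gluing.} Join the $X_k$ by a partition of unity with bounded
gradients, subordinate to the $\Omega_k$. By \eqref{three}, the $\bar\partial$
derivative of the result has norm at most $C(1+|z|)^{-3}$ in $\cD$. Its Cauchy
transform over the half-plane is therefore bounded. Subtracting this transform,
we obtain a holomorphic $\cD$-valued function $X$ on $\re z>0$ with
\begin{equation}\label{final}
\|(\cA-\lambda)X(z)\|_\cH\le C'|1+z|,\qquad
\|X(z_{k_0})\|_\cD\ge e^{ct_{k_0}z_{k_0}}-C ,
\end{equation}
where $C'$ does not depend on $k_0$.

\emph{Step 4: conclusion.} Suppose that the root vectors of the Hilbert space
adjoint $\cA^*$ are complete. Let $\varphi$ be a finite sum of them, so that
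$R(\lambda)^*\varphi$ is a rational function of $\bar\lambda$ vanishing at
infinity. The function
\[
\frac{q(z)}{1+z}\,(X(z),\varphi)_\cH
=\frac{q(z)}{1+z}\,\big((\cA-\lambda)X(z),R(\lambda)^*\varphi\big)_\cH
\]
is holomorphic and bounded in the half-plane. Its upper limit in modulus at the
imaginary axis is at most $C'\|\varphi\|$, because $\|qR\|\le1$ there. The
maximum principle and the density of the vectors $\varphi$ give
$|q(z)|\,\|X(z)\|_\cH\le C'|1+z|$. Since $X=S(\cA-\lambda_0)X$, the norm
$\|X(z_{k_0})\|_\cD$ is bounded by a fixed power of $z_{k_0}$. This contradicts
\eqref{final} for large $k_0$.

Hence the common kernel $\mathcal Z\subset\cH$ of the Riesz projections of $\cA$
is nonzero. It is invariant under the injective operator $S$ and contains no
eigenvector, so it is infinite-dimensional. The Riesz projections are symmetric
for $[\cdot,\cdot]$. Thus for each $f\in\mathcal Z$ the functional $[f,\cdot\,]$
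vanishes on all root vectors of $\cA$. These functionals are continuous on
$\cX$. They form an infinite-dimensional space there, because the form is
nondegenerate and $\cX$ is dense in $\cH$.
\end{proof}

\subsection{Discussion}

On layers, Theorem \ref{T2} shows that the constant in Theorem \ref{T1}(i)
cannot be increased, and that Theorem \ref{T1}(ii) cannot be extended to every
index. Its proof uses two commuting translations, which no bounded domain of
$\R^3$ admits. Whether an exceptional index exists in such a domain remains
open. By Theorem \ref{T1}, any such index has $\theta(n)\ge2\pi/3$ and lies in a
meagre set.

\section{Appendix}

\noindent\textbf{(A1) Ellipticity with a parameter} \cite{Ag,ADN,AV}. Consider a
smooth Douglis--Nirenberg boundary problem in which $\lambda$ has weight two.
Suppose that, for $\lambda$ on a closed ray, the principal symbol is invertible
and the Lopatinskii condition holds whenever the frequency and $\lambda$ are not
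both zero. Then for large $|\lambda|$ the problem is uniquely solvable, with
uniform bounds in the norms
$\|\cdot\|_{H^j}+|\lambda|^{j/2}\|\cdot\|_{L^2}$ given by the weights. For mixed
orders this follows from the Fredholm theory and estimates of elliptic systems
on $D\times S^1$, by Agmon's device of an additional variable. In Proposition
\ref{P1}(b) we use the one-dimensional case, with $|\xi|$ as the large parameter
and $(\xi/|\xi|,\lambda/|\xi|^2)$ in a compact set.

\medskip
\noindent\textbf{(A2) Compact operators} \cite[Chapter XI]{DS}. Suppose that the
singular values of $S$ are $O(j^{-1/\rho})$, and let $\delta>0$. For each large
$r$ there is a circle of radius in $[r,2r]$ on which
$\|(I-\lambda S)^{-1}\|\le\exp|\lambda|^{\rho+\delta}$. This is Carleman's
inequality combined with the minimum modulus theorem. Also, the traces of $S^j$,
$j\ge2$, determine the regularized determinant of a Hilbert--Schmidt operator
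$S$. They therefore determine its nonzero eigenvalues and their algebraic
multiplicities.

\medskip
\noindent\textbf{(A3) Minors.} Let $T=T_0+T_1M^{-1}T_2$, where all terms are
holomorphic and $M$ is a square matrix. Then $\det M$ times any minor of $T$ is
holomorphic, since for matrices
\[
\det M\,\det T=\det\begin{pmatrix}M&-T_2\\T_1&T_0\end{pmatrix}.
\]
In particular, at an eigenvalue of algebraic multiplicity $d$, the minors of a
resolvent have poles of order at most $d$. The minor taken on the root space has
a pole of order exactly $d$.

\medskip
\noindent\textbf{(A4) The Liouville--Green approximation} \cite[Chapter 6]{Ol}.
Consider \eqref{ode} with $\mathbf f=0$ along a path. Suppose that
$(\kappa/\mu)^{\pm1}$ and $\varrho^{\pm1}$ are bounded with their derivatives,
that $\re(\kappa\,dy)\ge0$, and that $\re\int\kappa\,dy\ge c_*\mu$. In the
variables $(Y_1,Y_2/\mu)$, the transfer matrix from $y_0$ to $y_1$ is, as
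$\mu\to\infty$,
\[
e^{\int\kappa\,dy}\Big(\mathbf w_+(y_1)\det(\mathbf w_-(y_0),\cdot)
+O(\mu^{-1})\Big),\qquad
\mathbf w_\pm=\Big(\frac{\varrho\mu}{2\kappa}\Big)^{1/2}
\Big(1,\pm\frac{\kappa}{\varrho\mu}\Big).
\]
On the vacuum leg, which runs backwards, this is used with $-\kappa_0$ in place
of $\kappa$.

\medskip
\noindent\textbf{(A5) The half-plane} \cite{Le}. The Green function of
$\re z>0$ is $G(z,\zeta)=\log|(z+\bar\zeta)/(z-\zeta)|$. It satisfies
\begin{equation}\label{G}
\frac{2\re z\,\re\zeta}{|z+\bar\zeta|^2}\le G(z,\zeta)\le
\frac{2\re z\,\re\zeta}{|z-\zeta|^2}.
\end{equation}

\begin{lemma}\label{L4}
Let $\varphi$ be holomorphic in $\re z>0$, with $|\varphi|\le1$ and
$|\varphi(r)|\ge e^{-\tau r}$ for some $r,\tau>0$. There is a holomorphic
function $g$ on $\re z>0$ such that
\[
\begin{aligned}
|g|&\le e^{C\tau\re z}&&\text{for all }z,\\
|g|&\le|\varphi|\,e^{C\tau\re z}&&\text{for }|z|\ge r,\\
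\big|\log|g|\big|\le C\tau\,\frac{|z|}r\re z,\qquad
|\log g|&\le C\tau\,\frac{|z|^2}r&&\text{for }|z|\le r/4 .
\end{aligned}
\]
\end{lemma}

\begin{proof}
By the canonical factorization, $-\log|\varphi|$ is the sum of the Green
functions of the zeros, the Poisson integral of a positive measure, and a
nonnegative multiple of $\re z$. Write $\varphi=\varphi_1\varphi_2$, where
$\varphi_1$ carries the zeros and the measure in $|\zeta|<r/2$. By \eqref{G},
\[
G(z,\zeta)\le\frac{|r+\bar\zeta|^2}{|z-\zeta|^2}\,\frac{\re z}{r}\,G(r,\zeta),
\]
and the Poisson kernel obeys the same inequality. Hence
$-\log|\varphi_1|\le C\tau\re z$ for $|z|\ge r$, and
$-\log|\varphi_2|\le C\tau\re z$ for $|z|\le r/3$.

By reflection, $\log\varphi_2$ extends holomorphically to $|z|<r/3$. Its linear
Taylor polynomial at $0$ is $i\gamma-\tau'z$, with $\gamma$ real and
$0\le\tau'\le C\tau$. Put $g=\varphi_2e^{\tau'z-i\gamma}$. The first two bounds
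follow at once. For $|z|\le r/4$ we have $|(\log g)'|\le C\tau|z|/r$. Since
$\log g(0)=0$ and $\log|g|=0$ on the imaginary diameter, the last two bounds
follow.
\end{proof}

\end{document}
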